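\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\frev}{\mathrm{FRev}}
\newcommand{\ratio}{\mathrm{Ratio}}
\newcommand{\eps}{\varepsilon}

\title{How Far Is Selling Complete Information from Optimal?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller offers a menu of Blackwell experiments to a buyer whose prior belief is private. For two states and $m$ actions, Bergemann, Cai, Velegkas and Zhao showed that the optimal revenue exceeds the revenue from selling complete information by a factor $\Theta(m)$ in the worst case. They asked whether the size of the optimal menu is linear in $m$, or bounded in terms of $m$ at all. We show that the worst-case factor is exactly $2m-2$, and that the menu size has no such bound. For every $m\ge3$ there is a binary-state environment, with a bounded type density, in which every optimal menu is infinite. With two actions, two experiments are known to suffice.

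With $n\ge 3$ states and $N$ buyer types, we show that the worst-case factor is exactly $N$, even with two actions. For matching utilities and fixed $n$ it is $\Theta(N^{1-2/n})$. For three states this replaces the earlier lower bound $\Omega(N^{1/7})$ by the tight bound $\Theta(N^{1/3})$.
\end{abstract}

\section{Introduction}

The owner of a database can sell access to all of it at one price, or she can sell many partial versions at different prices. The first policy is easy to run. The second lets her separate buyers who arrive with different beliefs, since a signal that changes one buyer's decision may be useless to another. We ask how much revenue the first policy gives up, and how many versions the second may need.

We use the model of Bergemann, Bonatti and Smolin~\cite{BBS18}, in which the products are experiments in the sense of Blackwell~\cite{Bla53}. With two states the buyer's type is a single number, as in the sale of one ordinary good, where a posted price is optimal~\cite{Mye81,RZ83}. If there are also only two actions, some optimal menu has at most two experiments~\cite{BBS18}.

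Bergemann, Cai, Velegkas and Zhao~\cite{BCVZ22} took up the case of $m$ actions. Let $\opt$ be the optimal revenue and $\frev$ the best revenue from selling complete information. Their proofs place the worst case of $\opt/\frev$ between $\frac{\ln 2}{18}(m-2)$ and $3m-1$. The upper bound comes from a relaxation that ignores \emph{double deviations}, in which a buyer takes an experiment meant for another type and then disobeys its recommendations. The relaxation has an optimal solution with at most $3m-1$ options. Whether any function of $m$ bounds the size of the true optimal menu was left open.

\subsection{Our Results and Techniques}

Our first result is that the worst-case ratio with two states is exactly $2m-2$ (Theorems~\ref{thm:lower} and~\ref{thm:upper}). The buyer's best action changes at $m-1$ threshold beliefs. For the lower bound we put one type on each side of each threshold. Each type is sold a noisy experiment that moves him across his threshold but is too weak to affect any type of higher value. For the upper bound we group the types by the action they would take without information. Each group pays at most $2\,\frev$, and the two extreme groups pay at most $\frev$ each.

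Our second result answers the question on menu size. For every $m\geq 3$ there is a single binary-state environment in which every optimal mechanism charges infinitely many different prices (Theorem~\ref{thm:infinite}). Thus the number of experiments needed jumps from two to infinity when a third action is added. We give the optimal menu explicitly and certify it by a weighted sum of incentive constraints. The constraints with positive weight include double deviations, and these force each price to be a fixed positive fraction, less than one, of the previous price.

With three or more states, \cite{BCVZ22} proved a lower bound of $\Omega(N^{1/7})$ for $N$ types, using matching utilities. We show that the trivial upper bound $N$ is exact for general payoffs (Theorem~\ref{thm:N}). For matching utilities with $n$ states the answer is $\Theta(N^{1-2/n})$ (Theorem~\ref{thm:matching}).

To summarize, let $\ratio(n,m,N)$ be the supremum of $\opt/\frev$ over environments with $n$ states, $m\ge2$ actions, at most $N$ types and $\frev>0$. Then
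\[
\ratio(n,m,N)=\begin{cases}\min\{N,\,2m-2\}&\text{if } n=2,\\ N&\text{if } n\ge3.\end{cases}
\]
The formula also holds for $N=\infty$, meaning an unrestricted type distribution.

\subsection{Additional Related Work}

Zhong~\cite{Zho18} finds a continuum of experiments in the optimal menu for two states. He assumes a smooth value function, which requires infinitely many actions when it is strictly convex. Cai and Velegkas~\cite{CV21} give algorithms for optimal and nearly optimal menus. Two recent papers let payoffs depend on the type. Kuwahara, Shimizu and Yago~\cite{KSY26} characterize when a posted price for complete information is optimal, and they also describe the buyer by his losses, as we do below. Wu et al.~\cite{WJFLR26} prove a tight guarantee for that policy when buyers can combine several purchases.

Infinite optimal menus are known in the sale of two goods~\cite{DDT17}, where types are two-dimensional. Our lower bounds use equal-revenue distributions on widely separated types, a device from Briest et al.~\cite{BCKW10} and Hart and Nisan~\cite{HN19} that \cite{BCVZ22} brought to the sale of information. The arrangement of points in shells in Theorem~\ref{thm:matching} is that of~\cite{HN19,BCVZ22}, with a different spacing. Its upper bound follows \cite{HN19} and Psomas, Schvartzman and Weinberg~\cite{PSW22} in reducing revenue to a sum of geometric gaps. We bound that sum by packing spherical caps, in the spirit of Dudley's approximation of convex bodies~\cite{Dud74}.

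\section{Preliminaries}

\paragraph{Model and Notation.} There are $n$ states and $m$ actions, and action $j$ pays $u_{ij}$ in state $i$. Its \emph{loss} is $\ell_{ij}=\max_{j'}u_{ij'}-u_{ij}\ge0$. The buyer's type $\theta$ is his prior on the states, and it is drawn from a known distribution. When $n=2$ we identify $\theta$ with the probability of state~1. An \emph{environment} is a payoff matrix together with a type distribution. \emph{Matching utilities} are the case where $n=m$ and $(u_{ij})$ is the identity matrix.

\paragraph{Experiment.} An experiment $E$ has finitely many signals and sends signal $s$ with probability $\pi_{is}$ in state $i$. The buyer's expected losses without and with $E$ are
\[
L(\theta)=\min_j\sum_i\theta_i\ell_{ij},\qquad L_E(\theta)=\sum_s\min_j\sum_i\theta_i\pi_{is}\ell_{ij}.
\]
Both functions are concave. His \emph{gain} from $E$ is $L(\theta)-L_E(\theta)$, so complete information is worth $L(\theta)$.

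\paragraph{Mechanism.} A mechanism measurably assigns to every type an \emph{option} $(E(\theta),t(\theta))$, consisting of an experiment and a price. Its \emph{menu} is the set of these options. The \emph{cost} of type $\theta$ is $C(\theta)=t(\theta)+L_{E(\theta)}(\theta)$, and his \emph{surplus} is $U(\theta)=L(\theta)-C(\theta)$. All mechanisms in this paper are incentive compatible (IC) and individually rational (IR):
\[
C(\theta)\le t(\theta')+L_{E(\theta')}(\theta)\quad\text{and}\quad C(\theta)\le L(\theta)\qquad\text{for all }\theta,\theta'.
\]
The minimum in the definition of $L_E$ accounts for double deviations.

Fix an optimal response of type $\theta$ to the signals of $E(\theta)$, and let $\lambda_i(\theta)\ge0$ be its expected loss in state $i$. Any type can buy the same option and copy this response. This gives the following.

\begin{observation}\label{obs:line}
The affine function $c_\theta(\theta')=t(\theta)+\sum_i\theta'_i\lambda_i(\theta)$ satisfies $c_\theta\ge C$ and $c_\theta\ge t(\theta)$ everywhere, and $c_\theta(\theta)=C(\theta)$. In particular, $C$ is concave.
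\end{observation}

\paragraph{Revenue.} $\opt$ is the supremum of $\mathbb E[t(\theta)]$ over mechanisms, and $\frev=\sup_{p\ge0} p\Pr[L(\theta)\ge p]$. We often use the bound
\begin{equation}\label{eq:tail}
\Pr[L(\theta)\ge p]\le\frev/p\qquad(p>0).
\end{equation}
Since $t\le L$, it shows that a single type contributes at most $\frev$. Hence $\opt\le N\cdot\frev$ when there are $N$ types. All our lower bounds on the ratio use the next lemma.

\begin{lemma}\label{lem:er}
Let $\eps\in(0,1)$. Let $\theta^1,\dots,\theta^N$ be types whose values $L_k=L(\theta^k)>0$ satisfy $L_{k+1}\ge L_k/\eps$. Let $(E_k,t_k)_{k\le N}$ be options with $0<t_1<\dots<t_N$. Suppose that each $\theta^k$ strictly prefers option $k$ both to buying nothing and to every option $j<k$. Then some distribution on these types has $\opt\ge(1-\eps)\sum_k(t_k/L_k)\cdot\frev$ and $\frev>0$.
\end{lemma}

\begin{proof}
Give $\theta^k$ probability $L_1/L_k-L_1/L_{k+1}\ge(1-\eps)L_1/L_k$, where $L_{N+1}=\infty$. Then $\frev=L_1$. When all $N$ options are offered, $\theta^k$ pays at least $t_k$.
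\end{proof}

\section{Binary State: The Exact Lower Bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Let $m\ge2$, $1\le N\le2m-2$ and $\eps\in(0,\frac12)$. There is an environment with 2 states, $m$ actions and $N$ types in which $\opt\ge(1-\eps)^2N\cdot\frev>0$.
\end{theorem}

\paragraph{Construction of the payoffs.} Put $K=2m-2$, $R=4/\eps$ and $Q=mR^{2K+1}$. For $1\le j\le m-1$ let $w_j=Q^{-j}$ and $\kappa_j=Q^{2(j-m)}$. Action $a\in\{1,\dots,m\}$ has payoffs $u_{ia}=-\ell_{ia}$, where
\[
\ell_{1a}=\sum_{j\ge a}w_j,\qquad\ell_{2a}=\sum_{j<a}w_j\kappa_j .
\]
Write $x=\theta/(1-\theta)$ for the odds of state~1. Action $a$ is optimal exactly when $\kappa_{a-1}\le x\le\kappa_a$, with $\kappa_0=0$ and $\kappa_m=\infty$. Therefore
\begin{equation}\label{eq:sum}
L(\theta)=(1-\theta)\sum_jw_j\min\{x,\kappa_j\},\qquad
L_E(\theta)=(1-\theta)\sum_jw_j\sum_s\min\{x\pi_{1s},\kappa_j\pi_{2s}\}.
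\end{equation}

\paragraph{Construction of the types and experiments.} For $1\le j\le m-1$, the types $\theta^{2j-1}$ and $\theta^{2j}$ have odds
\[
x_{2j-1}=\kappa_jR^{-(2j-1)},\qquad x_{2j}=\kappa_jR^{2j}.
\]
Experiment $E_k$ has two signals. It names the wrong state with probability $1/(1+R^{k+1})$, so it multiplies the odds by $R^{\pm(k+1)}$. The next lemma is proved in Appendix~\ref{app:lower}.

\begin{lemma}\label{lem:lower}
Let $L_k=L(\theta^k)$. Then (i) $L_{k+1}\ge(R/4)L_k$; (ii) type $\theta^k$ gains at least $(1-3/R)L_k$ from $E_k$; and (iii) type $\theta^l$ gains nothing from $E_k$ if $l>k$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Keep the first $N$ types and set $t_k=(1-\eps)L_k$. By Lemma~\ref{lem:lower}, $\theta^k$ has positive surplus from option $k$ and negative surplus from every earlier option. Now apply Lemma~\ref{lem:er}.
\end{proof}

\section{Binary State: The Exact Upper Bound}\label{sec:upper}

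\begin{theorem}\label{thm:upper}
In every environment with 2 states and $m\ge2$ actions, $\opt\le(2m-2)\,\frev$.
\end{theorem}

The proof does not pass through a small menu. It bounds separately the revenue from each linear piece of $L$, using the following lemma, which is proved in Appendix~\ref{app:upper}.

\begin{lemma}\label{lem:piece}
Let $\lambda\ge L$ be an affine function on $[0,1]$, and let $S$ be a measurable set on which $\lambda=L$. Every mechanism satisfies $\mathbb E[t(\theta)\mathbf 1_{\theta\in S}]\le2\,\frev$. If $\lambda$ vanishes at $0$ or at $1$, the bound improves to $\frev$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Partition the types according to their optimal action without information, breaking ties by index. Apply Lemma~\ref{lem:piece} to each part, with $\lambda$ the expected loss of that action. Each state has an action with zero loss. If one action serves for both states, then $L\equiv0$ and $\opt=0$. Otherwise two of the parts contribute at most $\frev$ each, and the total is at most $(2+2(m-2))\,\frev$.
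\end{proof}

Together with Theorem~\ref{thm:lower} and the bound $\opt\le N\cdot\frev$, this determines the ratio.

\begin{corollary}
$\ratio(2,m,N)=\min\{N,2m-2\}$ for all $m\ge2$ and $1\le N\le\infty$.
\end{corollary}

\section{Binary State: The Optimal Menu Can Be Infinite}\label{sec:infinite}

\begin{theorem}\label{thm:infinite}
For every $m\ge3$ there is an environment with 2 states and $m$ actions that has the following properties.
\begin{enumerate}
\item Each action is uniquely optimal at some belief.
\item The type distribution has a density on $[\frac17,\frac12]$ that is bounded and bounded away from zero.
\item An optimal mechanism exists, and every optimal mechanism charges infinitely many different prices, each with positive probability.
\end{enumerate}
\end{theorem}

We construct the environment and a menu, and then prove a revenue bound that the menu attains. The cases of equality in this bound determine the prices. The lemmas of this section are proved in Appendix~\ref{app:infinite}.

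\paragraph{Construction of the payoffs.} For $m=3$ the payoff matrix is
\[
\begin{array}{c|ccc}
&\text{up}&\text{safe}&\text{down}\\\hline
\text{state }1&18&0&-18\\
\text{state }2&-9&0&1
\end{array}
\]
Down is optimal for $\theta\le\frac1{19}$, safe for $\frac1{19}\le\theta\le\frac13$, and up for $\theta\ge\frac13$. For $m>3$, cut the corner of the value function at $\frac13$ with $m-3$ further linear pieces, all contained in $(0.32,0.35)$. The corresponding actions, like up, have negative payoff in state~2. They leave $L$ unchanged outside $(0.32,0.35)$. In particular, $L(\frac14)=\frac{21}4$ and $L(\frac12)=5$.

We describe a type $\theta\in[\frac17,\frac14]$ by $z=(1-\theta)/\theta\in[3,6]$, and we \emph{normalize} his gains and payments by dividing them by $\theta$. Without information he plays safe and gets $0$. Taking action $j$ on signal $s$ adds $u_{1j}\pi_{1s}+zu_{2j}\pi_{2s}$ to his normalized gain, and a price $t$ costs him $t(1+z)$.

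\paragraph{Construction of the distribution.} Let $z_k=6-3^{1-k}$ for $k\ge0$, so that $z_0=3$, $z_1=5$ and $z_k\uparrow6$. For $k\ge1$ put
\[
I_k=(z_{k-1},z_k],\qquad\Delta_k=z_k-z_{k-1},\qquad e_k=\frac{\Delta_k}{9-z_{k-1}}.
\]
Then $e_k\le\frac13$ and $\sum_ke_k\le1$. Let $\beta_1=0$ and $\beta_k=\frac12$ for $k\ge2$. Define
\[
\alpha_k=1-\beta_k-\beta_{k+1}e_{k+1}\in[\tfrac13,1],\qquad
f_k=e_k\big[\alpha_k(7-z_{k-1})+\beta_k(7-z_{k-2})\big],
\]
where the term containing $\beta_1$ is omitted. The type distribution is the normalization of the following measure $\mu$:
\begin{itemize}
\item mass $8$ is spread uniformly over $\theta\in[\frac14,\frac12]$;
\item for each $k\ge1$, mass $f_k$ is spread over $z\in I_k$ with density proportional to $(9-z)^{-2}$.
\end{itemize}
We have $\int_{I_k}(9-z)^{-2}dz=e_k/(9-z_k)$ and $f_k/e_k\in[\frac13,4]$. So the density is bounded above and away from zero.

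\paragraph{Construction of the menu.} Define prices $t_1>t_2>\dots>0$ by
\begin{equation}\label{eq:prices}
t_{k+1}=\frac{7-z_{k-1}}{9-z_{k-1}}\,t_k,\qquad\sum_{k\ge1}t_{k+1}\Delta_k=1.
\end{equation}
The factors lie in $(\frac13,\frac23]$, so $t_k\to0$. Put $b_k=t_k-t_{k+1}$ and $a_k=\sum_{j\ge k}b_j(1+z_{j-1})$. The menu offers complete information at price $5$ and, for every $k\ge1$, the following experiment at price $t_k$:
\[
\begin{array}{c|ccc}
E_k&\text{signal }1&\text{signal }2&\text{signal }3\\\hline
\text{state }1&a_k/18&1-(a_k+b_kz_{k-1})/18&b_kz_{k-1}/18\\
\text{state }2&0&1-b_k&b_k
\end{array}
\]
The types in $I_k$ buy $E_k$ and play up, safe and down on its three signals. Two other groups are tempted by $E_k$. The types in $I_{k-1}$ would buy it and ignore signal~3. The type $\theta=\frac12$ would buy it in order to switch from up to safe on signal~3. The menu makes both groups exactly indifferent.

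For any mechanism write
\[
v(z)=U(\theta)/\theta,\qquad d_k=v(z_{k-1})-v(z_k),\qquad\sigma=U(\tfrac12).
\]
Let $\bar t_k$ be the $\mu$-average price on $I_k$, and let $\bar t_0$ be the average price on $[\frac14,\frac12]$.

\begin{lemma}\label{lem:primal}
The matrices $E_k$ are experiments. There is a mechanism in which the types in $[\frac14,\frac12]$ buy complete information at price $5$ and the types in $I_k$ buy $(E_k,t_k)$. In it, $\sigma=0$ and $d_k=t_{k+1}\Delta_k$ for all $k\ge1$.
\end{lemma}

\paragraph{The revenue bound.} The next two lemmas hold for every mechanism. Since $C$ is concave on $[0,1]$, the function $v$ is Lipschitz on $[3,6]$.

\begin{lemma}\label{lem:top}
$\bar t_0\le\min\{C(\frac14),C(\frac12)\}$.
\end{lemma}

\begin{lemma}\label{lem:local}
Let $z\in(3,6)$ be a point where $v$ is differentiable, and let $t(z)$ be the price paid by that type. For every $\varphi\in[3,z]$,
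\begin{equation}\label{eq:local}
(7-\varphi)\,t(z)\le-(9-z)v'(z)-v(z)+v(\varphi)+2\sigma .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Fix any mechanism and any $\varphi\in[3,z_{k-1}]$. Divide \eqref{eq:local} by $(9-z)^2$. The first two terms on the right become the derivative of $-v(z)/(9-z)$. Integrate over $I_k$ and multiply by $9-z_k=(1-e_k)(9-z_{k-1})$ to get
\[
e_k(7-\varphi)\,\bar t_k\le(1-e_k)v(z_{k-1})-v(z_k)+e_k\big(v(\varphi)+2\sigma\big).
\]
The choices $\varphi=z_{k-1}$ and $\varphi=z_{k-2}$ give
\begin{align}
e_k(7-z_{k-1})\,\bar t_k&\le d_k+2e_k\sigma&&(k\ge1),\label{eq:A}\\
e_k(7-z_{k-2})\,\bar t_k&\le d_k+e_kd_{k-1}+2e_k\sigma&&(k\ge2).\label{eq:B}
\end{align}
Add these with weights $\alpha_k$ and $\beta_k$. The series converge absolutely, because $v$ is Lipschitz and IC keeps prices bounded. The coefficient of $d_k$ is $\alpha_k+\beta_k+\beta_{k+1}e_{k+1}=1$. Hence
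\[
\sum_{k\ge1}f_k\bar t_k\le v(3)-v(6)+\gamma\sigma,\qquad\text{where }\gamma=2\sum_k(\alpha_k+\beta_k)e_k\le2.
\]
We have $C(\frac14)=(21-v(3))/4$ and $C(\frac12)=5-\sigma$. By Lemma~\ref{lem:top} and IR,
\begin{equation}\label{eq:41}
\int t\,d\mu\le4C(\tfrac14)+4C(\tfrac12)+v(3)-v(6)+\gamma\sigma=41-v(6)-(4-\gamma)\sigma\le41 .
\end{equation}

Consider the mechanism of Lemma~\ref{lem:primal}. By \eqref{eq:prices} it has $d_k=e_k(7-z_{k-1})t_k$, and for $k\ge2$ it has $d_{k-1}=\Delta_{k-1}t_k$. So \eqref{eq:A} and \eqref{eq:B} are equalities, and $\int t\,d\mu=40+\sum_kd_k=41$. This mechanism is therefore optimal.

Now take any optimal mechanism. Every inequality that entered \eqref{eq:41} with positive weight must be an equality. Thus $\sigma=v(6)=0$ and $C(\frac14)=C(\frac12)=5$, which gives $\sum_kd_k=v(3)=1$. Moreover, for $k\ge2$ and almost every $z\in I_k$, \eqref{eq:local} is an equality for both $\varphi=z_{k-1}$ and $\varphi=z_{k-2}$. Subtracting these two equalities gives
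\[
t(z)=d_{k-1}/\Delta_{k-1}\qquad\text{for almost every }z\in I_k,\ k\ge2.
\]
Equality in \eqref{eq:A} then gives
\[
\bar t_{k+1}=\frac{d_k}{\Delta_k}=\frac{7-z_{k-1}}{9-z_{k-1}}\,\bar t_k\quad(k\ge1),\qquad\sum_{k\ge1}\bar t_{k+1}\Delta_k=1 .
\]
These are the equations \eqref{eq:prices}, so $\bar t_k=t_k$. Hence, for every $k\ge2$, almost every type in $I_k$ pays $t_k$. These prices are all different.
\end{proof}

\section{Exact and Tight Bounds with $n\ge3$ States}\label{sec:multi}

\subsection{General Payoffs}

With a third state, the number of actions no longer limits the ratio.

\begin{theorem}\label{thm:N}
$\ratio(n,m,N)=N$ for all $n\ge3$, $m\ge2$ and $N\ge1$.
\end{theorem}

\begin{proof}
It suffices to prove the lower bound for finite $N$. We may take $n=3$ and $m=2$, since further states can have prior zero and further actions can be duplicates. Let the two actions pay $(0,0,0)$ and $(1,-1,-1)$. For $R>2$ and $\delta=R^{-2N}/2$, put
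\[
\theta^k=\big(\delta R^k,\ \delta R^{2k},\ 1-\delta R^k-\delta R^{2k}\big),\qquad1\le k\le N.
\]
Without information every type takes the first action, and $L_k=\delta R^k$.

Let $E_k$ send an alarm with probabilities $1$, $R^{-k-1}$ and $0$ in the three states, and a null signal otherwise. The null signal changes no decision. So $\theta^l$ gains $\delta\max\{R^l-R^{2l-k-1},0\}$ from $E_k$. This equals $(1-1/R)L_k$ if $l=k$, and it equals $0$ if $l>k$. Lemma~\ref{lem:er} with $t_k=(1-2/R)L_k$ gives a ratio of at least $(1-1/R)(1-2/R)N$. Let $R\to\infty$.
\end{proof}

\subsection{Matching Utilities}

\begin{theorem}\label{thm:matching}
Fix $n\ge3$ and consider matching utilities with $n$ states. The supremum of $\opt/\frev$ over distributions with at most $N$ types is $\Theta(N^{1-2/n})$, with constants depending only on $n$.
\end{theorem}

Put $d=n-1$. If state $n$ is a most likely state for $\theta$, write $\theta=(x,1-\|x\|_1)$ with $x\in\mathbb R^d_+$. Then $L(\theta)=\|x\|_1$, and the buyer resembles one with additive values $x$ for $d$ goods. Both bounds reduce to asking how far each point of a bounded sequence can lie from the convex hull of its predecessors. The next two lemmas answer this. They and Theorem~\ref{thm:matching} are proved in Appendix~\ref{app:multi}.

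\begin{lemma}\label{lem:shells}
There is $c_d>0$ with the following property. For every $N$ there are points $g_0=0,g_1,\dots,g_N\in[0,1]^d$ and unit vectors $y_1,\dots,y_N\in\mathbb R^d_+$ such that $(g_k-g_j)\cdot y_k\ge c_dN^{-2/n}$ whenever $0\le j<k\le N$.
\end{lemma}

\begin{lemma}\label{lem:caps}
There is $C_d<\infty$ with the following property. Let $q_0,\dots,q_J\in[-1,1]^d$, let $y_1,\dots,y_J$ be unit vectors, and let $h_1,\dots,h_J\ge0$. If $(q_j-q_i)\cdot y_i\ge h_i$ whenever $0\le j<i\le J$, then $\sum_ih_i\le C_dJ^{1-2/n}$.
\end{lemma}

\section{Conclusion}

The worst-case loss from selling only complete information is now known exactly for all numbers of states, actions and types. With two states that loss is bounded in terms of $m$, but the size of the optimal menu is not, once $m\ge3$.

Two questions on menu size remain. The optimal menu in Section~\ref{sec:infinite} is countable, and we have not shown that a continuum of options can be necessary with two states and finitely many actions. We also do not know whether $O(m)$ options always earn a $1-\eps$ fraction of $\opt$ for fixed $\eps$. Since $\ell$ options earn at most $\ell\cdot\frev$~\cite[Lemma~3]{BCVZ22}, Theorem~\ref{thm:lower} shows that at least $(1-\eps)(2m-2)$ may be needed.

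\appendix

\section{Missing Details from Section~\ref{sec:lower}}\label{app:lower}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Fix $k$ and let $j=\lceil k/2\rceil$. Put $T_k=w_j\min\{x_k,\kappa_j\}$, so that $T_k\ge w_j\kappa_jR^{-K}$. We first show that $T_k$ dominates the first sum in \eqref{eq:sum}. For $i<j$ we have $w_i\kappa_i\le w_j\kappa_j/Q$. For $i>j$ we have $w_ix_k\le w_j\kappa_jR^K/Q$. Hence
\begin{equation}\label{eq:rest}
\sum_{i\ne j}w_i\min\{x_k,\kappa_i\}\le\frac{m\,w_j\kappa_jR^K}{Q}\le\frac{T_k}R .
\end{equation}
Also $x_k\le Q^{-2}R^K<1$, so $1-\theta^k>\frac12$. It follows that $T_k/2\le(1-\theta^k)T_k\le L_k\le2T_k$.

(i) The ratio $T_{k+1}/T_k$ equals $R^k$ for odd $k$ and $QR^{-k-1}$ for even $k$. In both cases it is at least $R$, so $L_{k+1}\ge(R/4)L_k$.

(ii) Let $\eta\le R^{-k-1}$ be the error probability of $E_k$. In the second sum of \eqref{eq:sum}, the $j$-th term is at most
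\[
w_j\,\eta\,(x_k+\kappa_j)\le2\eta R^kT_k\le2T_k/R.
\]
Every other term is at most the corresponding term in \eqref{eq:rest}. Thus $L_{E_k}(\theta^k)\le(1-\theta^k)\,3T_k/R\le3L_k/R$.

(iii) The odds $x_l$ differ from $\kappa_{\lceil l/2\rceil}$ by a factor of exactly $R^l$. They differ from every other threshold by a factor of at least $Q^2R^{-K}\ge R^l$. The experiment $E_k$ changes them by a factor $R^{k+1}\le R^l$. So the action that $\theta^l$ takes without information remains optimal after either signal.
\end{proof}

\section{Missing Details from Section~\ref{sec:upper}}\label{app:upper}

\begin{proof}[Proof of Lemma~\ref{lem:piece}]
After exchanging the states if necessary, $\lambda(\theta)=p+s\theta$ with $p,s\ge0$. If $\lambda$ vanishes at an endpoint, then $p=0$. Let $H(x)=\Pr[\theta\in S,\ t(\theta)>x]$. The revenue from $S$ is at most $\int_0^\infty H$. Since $L\ge p$ on $S$, \eqref{eq:tail} gives $\int_0^pH\le\frev$, and this integral is $0$ if $p=0$. It remains to show that $\int_p^\infty H\le\frev$.

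Recall that $t\le C\le\lambda$. If $s=0$, then $H$ vanishes on $[p,\infty)$, so assume $s>0$. For $x\ge p$ define
\[
q(x)=\sup_{0<\theta'\le1}\frac{\max\{C(\theta')-x,0\}}{\theta'} .
\]
This function is nonnegative and nonincreasing, and $q(p)\le s$.

Let $p\le x'<x$, and suppose that $\theta\in S$ pays more than $x$. Then $\theta\ge(x-p)/s>0$. By Observation~\ref{obs:line}, $c_\theta(0)>x$, so $(c_\theta(\theta')-x)/\theta'$ is decreasing in $\theta'$. For $\theta'\ge\theta$ this gives
\[
\frac{C(\theta')-x}{\theta'}\le\frac{c_\theta(\theta')-x}{\theta'}\le\frac{C(\theta)-x}{\theta},
\]
and the last quantity is positive. Therefore $q(x)=\sup_{0<\theta'\le\theta}(C(\theta')-x)/\theta'$, which implies
\[
q(x')\ge q(x)+\frac{x-x'}{\theta}.
\]
Let $\theta_x>0$ be the infimum of the types in $S$ that pay more than $x$. All these types have $L\ge s\theta_x$, so $H(x)\le\frev/(s\theta_x)$ by \eqref{eq:tail}. Letting $\theta$ tend to $\theta_x$ through such types, we get
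\[
(x-x')H(x)\le\frac{\frev}s\big(q(x')-q(x)\big).
\]
This also holds if no type in $S$ pays more than $x$. Now fix $\delta>0$ and sum over consecutive points of the grid $p+i\delta$. Since $H$ is nonincreasing,
\[
\int_{p+\delta}^\infty H\le\delta\sum_{i\ge1}H(p+i\delta)\le\frac{\frev}s\,q(p)\le\frev.
\]
Let $\delta\to0$.
\end{proof}

\section{Missing Details from Section~\ref{sec:infinite}}\label{app:infinite}

\begin{proof}[Proof of Lemma~\ref{lem:primal}]
Since $t_k=\sum_{j\ge k}b_j$, we can define
\[
D_k(z)=a_k-t_k(1+z)=\sum_{j\ge k}b_j(z_{j-1}-z).
\]
Exchanging the order of summation gives $D_1(3)=\sum_{i\ge1}\Delta_it_{i+1}=1$.

\emph{The experiments.} Since $\Delta_1=2$, \eqref{eq:prices} gives $t_2\le\frac12$. Then $t_1=\frac32t_2\le\frac34$ and $t_3=\frac12t_2\le\frac14$. Hence $b_1=t_1/3$, $b_2=t_2/2$ and all later $b_k\le t_3$ are at most $\frac14$. Also $a_k\le a_1=1+4t_1\le4$. So signal~2 has probability at least $1-\frac4{18}-\frac1{12}>\frac23$ in state~1, and at least $\frac34$ in state~2. Thus $E_k$ is an experiment, and the likelihood ratio of signal~2 lies in $[\frac23,\frac43]$.

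\emph{Types $z\in[3,6]$.} Signal~1 of $E_k$ reveals state~1 and yields normalized gain $a_k$. After signal~2 the posterior odds of state~1 lie in $[\frac19,\frac49]$. The posterior is then in $[\frac1{10},\frac4{13}]\subset[\frac1{19},0.32]$, so safe is optimal. After signal~3 the odds are at most $\frac19$. So safe or down is optimal, with normalized gain $b_k\max\{z-z_{k-1},0\}$. The normalized surplus from option $k$ is therefore $\max\{D_k(z),D_{k+1}(z)\}$.

For $z\in[z_{k-1},z_k]$, the terms $b_j(z_{j-1}-z)$ are nonpositive for $j\le k$ and nonnegative for $j>k$. Hence $D_{k+1}(z)=\max_jD_j(z)\ge0$. Complete information yields normalized surplus
\[
18+z-5(1+z)=1-4(z-3)\le1-t_1(z-3)=D_1(z).
\]
So option $k$ is a best choice on $[z_{k-1},z_k]$, and there $v=D_{k+1}$. This gives $d_k=t_{k+1}\Delta_k$ and $v(3)=1$.

\emph{Types $\theta\in[\frac14,\frac12]$.} Consider $\theta=\frac12$ and the experiment $E_k$. After signals 1 and~2 his posterior is at least $\frac25$, and he plays up, as he does without information. After signal~3 his posterior lies in $[\frac17,\frac14]$, and he plays safe. His gain is $\frac12b_k(9-z_{k-1})$, which equals $t_k$ by \eqref{eq:prices}.

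Thus the concave function $t_k+L_{E_k}$ equals $L(\frac12)=5$ at $\frac12$. At $\frac14$ it is at least $\frac{21}4-\frac14v(3)=5$. So it is at least $5$ on all of $[\frac14,\frac12]$, and the same holds for $L$. Complete information costs exactly $5$ and is therefore a best choice on this interval. In particular, $\sigma=0$.

Every remaining type is assigned a best option, possibly the free uninformative one. A best option exists because $(E_k,t_k)$ converges to the free uninformative option.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:top}]
Let $a\in\{\frac14,\frac12\}$. For $\theta\in[\frac14,\frac12]$, the point $2\theta-a$ lies in $[0,1]$. Wherever $C$ is differentiable, $c_\theta$ is its tangent line, so Observation~\ref{obs:line} gives
\[
t(\theta)\le c_\theta(2\theta-a)=C(\theta)+(\theta-a)C'(\theta)=\frac{d}{d\theta}\big[(\theta-a)C(\theta)\big].
\]
The function $C$ is Lipschitz on $[\frac14,\frac12]$. Averaging over this interval gives $\bar t_0\le C(\frac12)$ for $a=\frac14$, and $\bar t_0\le C(\frac14)$ for $a=\frac12$.
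\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Let $(E,t)$ be the option of type $z$, and fix an optimal response of this type to $E$. Let $S^-$ be the set of signals on which he plays down, and put
\[
B=\sum_{s\in S^-}\pi_{2s},\qquad G=\sum_{s\in S^-}(z\pi_{2s}-18\pi_{1s}).
\]
Down is the only action with a positive payoff in state~2. We consider three deviations to $(E,t)$.

First, a type $z'\in[3,z)$ can copy the response. Its normalized gain is affine in the type, with slope at most $B$. So $v(z')\ge v(z)+(t-B)(z-z')$, and letting $z'\uparrow z$ gives
\begin{equation}\label{eq:d1}
-v'(z)\ge t-B.
\end{equation}

Second, type $\varphi$ can play safe on $S^-$ and copy the response elsewhere. On the signals outside $S^-$ his normalized gain is at least that of type $z$, because $\varphi\le z$. Hence
\begin{equation}\label{eq:d2}
v(\varphi)-v(z)\ge-G+t(z-\varphi).
\end{equation}

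Third, the type $\theta=\frac12$ plays up without information. With $E$ he can play safe on $S^-$ and up elsewhere. This gains $\frac12\sum_{s\in S^-}(9\pi_{2s}-18\pi_{1s})$, which by IC is at most $t+\sigma$. That is,
\begin{equation}\label{eq:d3}
G+(9-z)B\le2t+2\sigma.
\end{equation}

Multiply \eqref{eq:d1} by $9-z$, add \eqref{eq:d2}, and apply \eqref{eq:d3}:
\[
-(9-z)v'(z)-v(z)+v(\varphi)\ge(9-\varphi)t-\big(G+(9-z)B\big)\ge(7-\varphi)t-2\sigma.\qedhere
\]
\end{proof}

\section{Missing Details from Section~\ref{sec:multi}}\label{app:multi}

\begin{proof}[Proof of Lemma~\ref{lem:shells}]
Let $0<h\le\frac12$. Let $Y$ be a maximal set of unit vectors in $\mathbb R^d_+$ with pairwise distances at least $2\sqrt h$. The balls of radius $2\sqrt h$ around them cover the positive part of the sphere, so $|Y|=\Omega_d(h^{-(d-1)/2})$. Distinct $y,y'\in Y$ satisfy $y\cdot y'\le1-2h$.

Consider the points $ry$ with $y\in Y$ and $r\in\{\frac12,\frac12+h,\frac12+2h,\dots\}\cap[0,1]$. There are $\Omega_d(h^{-n/2})$ of them. So there are at least $N$ when $h=c_dN^{-2/n}$ and $c_d$ is small enough. List $N$ of them as $g_k=r_ky_k$, in order of nondecreasing radius.

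Let $1\le j<k$. If $r_j=r_k$, then $(g_k-g_j)\cdot y_k\ge2hr_k\ge h$. If $r_j<r_k$, then $(g_k-g_j)\cdot y_k\ge r_k-r_j\ge h$. Finally, $(g_k-g_0)\cdot y_k=r_k\ge h$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:caps}]
Put $r=2\sqrt d$, so that $h_i\le\|q_0-q_i\|_2\le r$. For $i\ge1$ consider the cap
\[
K_i=\{w:\ \|w-q_i\|_2\le r,\ (q_i-w)\cdot y_i>r-h_i\}.
\]
If $j<i$ and $\|w-q_j\|_2\le r$, then
\[
(q_i-w)\cdot y_i=(q_i-q_j)\cdot y_i+(q_j-w)\cdot y_i\le r-h_i,
\]
so $w\notin K_i$. The caps are therefore pairwise disjoint. They all lie in the ball of radius $2r$ around the origin.

The cap $K_i$ contains the interior of a cone with height $h_i$ and base radius $\sqrt{2rh_i-h_i^2}\ge\sqrt{rh_i}$. Its volume is thus $\Omega_d(h_i^{(d+1)/2})=\Omega_d(h_i^{n/2})$. Hence $\sum_ih_i^{n/2}=O_d(1)$, and H\"older's inequality gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
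\emph{Lower bound.} Take $g_k$ and $y_k$ from Lemma~\ref{lem:shells}, and put $h=c_dN^{-2/n}$. Let $\tau_k=\delta(2\sqrt d)^k$ and $x_k=\tau_ky_k$, with $\delta>0$ so small that $\|x_k\|_1\le\frac12$ for all $k$. The types $\theta^k=(x_k,1-\|x_k\|_1)$ have $\tau_k\le L_k\le\sqrt d\,\tau_k$, so $L_{k+1}\ge2L_k$.

Let $E_k$ reveal each state $i\le d$ with probability $g_{k,i}$, and send a null signal in all other cases. Action $n$ remains optimal after the null signal, so $\theta^l$ gains $g_k\cdot x_l$ from $E_k$. Set $t_k=h\tau_k/2$. For $0\le j<k$ we have $(g_k-g_j)\cdot x_k\ge h\tau_k>t_k$. So $\theta^k$ strictly prefers option $k$ to buying nothing and to every earlier option. Lemma~\ref{lem:er} with $\eps=\frac12$ gives
\[
\frac{\opt}{\frev}\ge\frac{Nh}{4\sqrt d}=\Omega_d(N^{1-2/n}).
\]

\emph{Upper bound.} Fix a mechanism. Split the types in the support into $n$ classes according to a most likely state. By symmetry it suffices to bound the revenue from the class of state $n$.

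In the coordinates $x$, the function $c_\theta$ of Observation~\ref{obs:line} has the form $b+q\cdot x$. Here $b=t(\theta)+\lambda_n(\theta)\ge t(\theta)$, and $q\in[-1,1]^d$ because all losses lie in $[0,1]$. Discard the types with $b\le0$, whose payments are nonpositive. Index the others as $x_1,\dots,x_M$ so that $0<b_1\le\dots\le b_M$, and let $L_k=\|x_k\|_1$. Put $b_0=0$ and $q_0=(1,\dots,1)$, which describes taking action $n$ without information. Observation~\ref{obs:line} and IR give
\begin{equation}\label{eq:gap}
(q_j-q_k)\cdot x_k\ge b_k-b_j\qquad(0\le j<k\le M).
\end{equation}
The case $j=0$ shows that $x_k\ne0$.

Let $k_1<\dots<k_J=M$ be the indices $k\ge1$ such that $L_k<L_l$ for all $l>k$, and put $k_0=0$. Every type with index $k>k_{i-1}$ has $L_k\ge L_{k_i}$. By \eqref{eq:tail}, these types have total probability at most $\frev/L_{k_i}$. Every type with $k_{i-1}<k\le k_i$ pays at most $b_{k_i}$. The revenue from the class is therefore at most
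\[
\sum_{i=1}^J(b_{k_i}-b_{k_{i-1}})\frac{\frev}{L_{k_i}}\le\frev\sum_{i=1}^Jh_i,\qquad\text{where }h_i=\frac{b_{k_i}-b_{k_{i-1}}}{\|x_{k_i}\|_2}.
\]
By \eqref{eq:gap}, the unit vectors $y_i=x_{k_i}/\|x_{k_i}\|_2$ satisfy $(q_{k_j}-q_{k_i})\cdot y_i\ge h_i$ for all $0\le j<i$. Lemma~\ref{lem:caps} gives $\sum_ih_i\le C_dN^{1-2/n}$. Summing over the classes, $\opt\le nC_dN^{1-2/n}\,\frev$.
\end{proof}

\end{document}
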